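\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tr}{\mathrm{t}}

\title[The asymptotically free solution of BqKZ]{A short construction of the
asymptotically free solution of the bispectral quantum KZ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of van Meer's existence and uniqueness theorem for the
basic asymptotically free solution of the bispectral quantum
Knizhnik-Zamolodchikov equations, for all reduced irreducible root systems and
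all nonzero Hecke parameters. The compatibility of the two halves of the system
forces the suitably gauged connection matrices to be polynomial, with a rank one
projection as constant term. The solution is then given by an everywhere
convergent matrix product, from which its self-duality, the location of its
singularities and its leading term also follow.
\end{abstract}

\maketitle

\section{Introduction}

Cherednik's quantum affine Knizhnik-Zamolodchikov equations \cite{CqKZ} for the
principal series of an affine Hecke algebra are $q$-difference equations in a
torus variable $t$, depending on a central character $\gamma$. For
$\mathrm{GL}_N$, van Meer and Stokman \cite{MS} found compatible $q$-difference
equations in $\gamma$. The two families together form the bispectral quantum KZ
(BqKZ) equations. Van Meer \cite{vM} defined BqKZ for all reduced irreducible
root systems, and Takeyama \cite{Ta} for type $C^\vee C$.

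The main theorem of \cite{vM}, Theorem 5.4 there, says that BqKZ has a unique
meromorphic solution $\Phi=G\Psi$, where $G$ is an explicit quotient of theta
functions and $\Psi$ is a convergent power series in
\[
x_i=t^{-\alpha_i^\vee},\qquad y_i=\gamma^{\alpha_i^\vee}\qquad(1\leq i\leq N)
\]
with constant term $T_{w_0}$. In this paper we give a simpler proof of that
theorem.

The known proof has two substantial parts. The first is to show that the gauged
connection matrices are regular at $x=y=0$, and to find their values there
\cite[Lemma 5.3]{vM}. For the equations in $t$, regularity in $x$ is easy, and
the difficulty is to exclude negative powers of $y$. This is done by expanding
along the affine Bruhat order, comparing that order with Cherednik's order on
coweights, and bounding the matrix coefficients of the principal series by
saturated sets. The second part is the theory of formal solutions of holonomic
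$q$-difference systems and their convergence, developed in the appendix of
\cite{MS}. Stokman \cite{St1,St2} extended this method to the nonreduced and
untwisted cases; see also the review \cite{YY}. Noumi and Shiraishi \cite{NS}
have a different approach to the associated scalar problem, based on explicit
formulas for $\mathrm{GL}_N$.

We need neither part. Let $A$ be a connection matrix for a shift in $t$, and $B$
one for a shift in $\gamma$. By symmetry, regularity of $B$ in $y$ is the easy
kind. The compatibility of $A$ and $B$ shows that a lowest coefficient of $A$
with respect to $\gamma$ intertwines $B|_{y=0}$ with a $q$-shift of itself, up to
a power of $q$ which records the exponent. Comparing eigenvalues proves at once
that $A$ has no negative powers of $y$ and that $A|_{y=0}$ has rank one. After
clearing denominators, BqKZ is therefore given by commuting $q$-difference
operators whose matrices are polynomial and reduce at the origin to projections
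onto $\C T_{w_0}$. Iterating one of these operators on $T_{w_0}$ gives a sequence
that converges geometrically on all of $\C^{2N}$, and the limit solves the whole
system. No recursion for coefficients and no meromorphic continuation is
required.

Several ingredients are taken from earlier work. Section \ref{secBqKZ} recalls
the construction of \cite{MS,vM}, and Lemma \ref{easy} is essentially
\cite[Lemma 5.1]{vM}; we include proofs. The denominators that we clear are
those of \cite{St1,St2}. Solving a $q$-difference equation by an infinite product
is classical (cf.\ \cite{Bi}), and so is the passage from one equation to a
commuting family (see, e.g., \cite[\S2.2]{NS}). Okounkov and Smirnov \cite{OS}
use commutation with quantum KZ operators to identify a dual difference operator
in a geometric setting. What we believe to be new is the use of compatibility to
prove regularity (Proposition \ref{key}), and the resulting construction. We
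quote only standard facts on affine Weyl groups and Hecke algebras, together with
the results of Cherednik that are needed to define BqKZ.

These facts are listed in Section \ref{secNot}, and the equations are defined in
Section \ref{secBqKZ}. The proof of the main theorem, Theorem \ref{main}, takes
up Section \ref{secConn} and Subsection \ref{subsecMain}. The last two
subsections recover the duality, the singularities and the leading term of
$\Phi$. In \cite{vM} the leading term is found through the correspondence with
Macdonald's operators. We neither use nor reprove that correspondence.

\subsection*{Conventions}\hspace{1cm}\\
{\bf --} Throughout, $0<q<1$, real powers of $q$ are positive, and
$(a;q)_\infty=\prod_{m\geq0}(1-q^ma)$.\\
{\bf --} For $z\in\C^{2N}$ we put $|z|=\max_i|z_i|$.\\
{\bf --} Statements of \cite{vM} are numbered as in its arXiv version.

\section{Notations}\label{secNot}

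\subsection{Root data}
Let $R$ be a reduced irreducible root system of rank $N$, with long roots of
squared length $2$. Choose simple roots $\alpha_1,\ldots,\alpha_N$, with positive
roots $R_+$ and highest root $\phi$. Let $W_0$ be the Weyl group and $w_0$ its
longest element. We write $P^\vee\supset P^\vee_+\supset P^\vee_{++}$ for the
coweights, the dominant coweights and the strictly dominant coweights. Put
$Q_+^\vee=\sum_i\Z_{\geq0}\alpha_i^\vee$, and order $P^\vee$ by
$\nu\geq\nu'\Leftrightarrow\nu-\nu'\in Q^\vee_+$. For $\lambda\in P^\vee_{++}$ the
elements $u\lambda-w_0\lambda$ ($u\in W_0$) are pairwise distinct and belong to
$Q_+^\vee$.

The affine roots are the functions $\alpha+mc$ ($\alpha\in R$, $m\in\Z$), where
$c$ is the constant function $1$. The simple ones are $a_0=-\phi+c$ and
$a_i=\alpha_i$ ($1\leq i\leq N$), with reflections $s_0,\ldots,s_N$. Let
$W=W_0\ltimes P^\vee$ be the extended affine Weyl group, $\tr(\lambda)\in W$ the
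translation by $\lambda$, $\ell$ the length function and $\Omega$ the subgroup of
elements of length zero.

We need two facts about $\lambda\in P_+^\vee$; see \cite[\S2.2, \S2.4]{M}. First,
\begin{equation}\label{length}
\ell(u\,\tr(\lambda))=\ell(u)+\ell(\tr(\lambda)),\qquad u\in W_0.
\end{equation}
Second, if $\tr(\lambda)=s_{i_1}\cdots s_{i_r}\omega$ ($\omega\in\Omega$) is a
reduced expression, then the affine roots
$b_j=s_{i_1}\cdots s_{i_{j-1}}(a_{i_j})$ are distinct and
\begin{equation}\label{inversions}
\{b_1,\ldots,b_r\}=\{-\alpha+mc\mid\alpha\in R_+,\ 1\leq m\leq
\langle\lambda,\alpha\rangle\}.
\end{equation}

Let $T=\mathrm{Hom}_\Z(P^\vee,\C^\times)$, and write $t^\nu$ for the value of
$t\in T$ at $\nu$. The group $W$ acts on $T$ by $(ut)^\nu=t^{u^{-1}\nu}$ for
$u\in W_0$ and by $\tr(\lambda)t=q^\lambda t$, where
$(q^\lambda)^\nu=q^{\langle\lambda,\nu\rangle}$. Put
$q_\alpha=q^{2/\|\alpha\|^2}\leq q$, and $t^{a^\vee}=q_\alpha^mt^{\alpha^\vee}$
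for $a=\alpha+mc$. Then $(w^{-1}t)^{a^\vee}=t^{(wa)^\vee}$ for $w\in W$.

\subsection{Hecke algebras}
Fix any $W_0$-invariant function $\alpha\mapsto k_\alpha\in\C^\times$ on $R$. Put
$k_0=k_\phi$ and $k_i=k_{\alpha_i}$ for $i\geq1$. The extended affine Hecke
algebra $H$ has a basis $\{T_w\}_{w\in W}$, with $T_wT_{w'}=T_{ww'}$ if
$\ell(ww')=\ell(w)+\ell(w')$, and with $T_i-T_i^{-1}=k_i-k_i^{-1}$ for
$T_i=T_{s_i}$. We write $\omega$ for $T_\omega$ if $\omega\in\Omega$, and $H_0$
for the span of the $T_u$ ($u\in W_0$).

There is a homomorphism $\nu\mapsto Y^\nu$ from $P^\vee$ to $H^\times$ with
$Y^\nu=T_{\tr(\nu)}$ for dominant $\nu$. By the Bernstein-Zelevinsky presentation
\cite[\S4.2]{M}, the $T_uY^\nu$ ($u\in W_0$, $\nu\in P^\vee$) form a basis of $H$,
and
\begin{equation}\label{bernstein}
Y^\nu T_i-T_iY^{s_i\nu}\in\mathrm{span}_\C\{Y^\mu\}_{\mu\in P^\vee},
\qquad1\leq i\leq N.
\end{equation}
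Identify $T_uY^\nu$ with the $H_0$-valued function $\gamma\mapsto\gamma^\nu T_u$
on $T$. Left multiplication by $h\in H$ is then given by a matrix
$\eta(h)(\gamma)\in\mathrm{End}(H_0)$ of Laurent polynomials in $\gamma$. This is
the principal series representation.

Let $\C(T)\#W$ be the smash product of $W$ with the field of rational functions
on $T$. A function $f$, regarded as an element of this algebra, is written
$f(X)$. The following is due to Cherednik; see \cite{C} or
\cite[\S4.3, \S4.7]{M}.

\begin{thm}\label{daha}
{\bf(i)} The algebra $H$ embeds in $\C(T)\#W$ by $\omega\mapsto\omega$ and
\[
T_i\mapsto k_i+\frac{k_i^{-1}-k_iX^{a_i^\vee}}{1-X^{a_i^\vee}}\,(s_i-1),
\qquad0\leq i\leq N.
\]
{\bf(ii)} The elements $X^\lambda T_uY^\nu$ ($\lambda,\nu\in P^\vee$, $u\in W_0$)
form a basis of a subalgebra $\mathbb{H}$, the double affine Hecke algebra.\\
{\bf(iii)} The linear map $(X^\lambda T_uY^\nu)^*=X^{-\nu}T_{u^{-1}}Y^{-\lambda}$
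is an anti-involution of $\mathbb{H}$.
\end{thm}

\section{Bispectral quantum KZ equations}\label{secBqKZ}

In this section we recall BqKZ and its gauged form from \cite{MS,vM}, and verify
that the equations are compatible.

\subsection{The equations}
Let $\K$ be the field of meromorphic functions of $(t,\gamma)\in T\times T$, and
put $H_0^\K=\K\otimes H_0$. Solving Theorem \ref{daha}(i) for $s_i$ gives
\begin{equation}\label{si}
s_i=\frac{k_i}{1-k_i^2X^{a_i^\vee}}\bigl(T_i^{-1}-X^{a_i^\vee}T_i\bigr).
\end{equation}
By this formula and Theorem \ref{daha}(ii), the $T_uY^\nu$ form a basis of
$\C(T)\#W$ as a left $\C(T)$-vector space. We regard $\C(T)\#W$ as a subspace of
$H_0^\K$ by identifying $f(X)T_uY^\nu$ with $f(t)\gamma^\nu T_u$. Left
multiplication by $w\in W$ then takes the form
\[
(\tau_wf)(t,\gamma)=C_w(t,\gamma)f(w^{-1}t,\gamma),
\]
where $C_{ww'}(t,\gamma)=C_w(t,\gamma)C_{w'}(w^{-1}t,\gamma)$ and
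\begin{equation}\label{values}
C_{s_i}=\frac{k_i}{1-k_i^2t^{a_i^\vee}}\,
\eta\bigl(T_i^{-1}-t^{a_i^\vee}T_i\bigr),\qquad C_\omega=\eta(\omega).
\end{equation}
The anti-involution of $\mathbb{H}$ takes the form
\[
(Jf)(t,\gamma)=C_\iota f(\gamma^{-1},t^{-1}),\qquad C_\iota T_u=T_{u^{-1}}.
\]
These formulas define an action $w\mapsto\tau_w$ of $W$, and an involution $J$,
on all of $H_0^\K$.

\begin{lem}\label{commute}
For $w,w'\in W$ the operators $\tau_w$ and $J\tau_{w'}J$ commute.
\end{lem}
\begin{proof}
Choose nonzero Laurent polynomials $d,d'$ such that $S=d(X)w$ and $S'=d'(X)w'$
lie in $\mathbb{H}$. On $\mathbb{H}$, the operator $d(t)\tau_w$ is left
multiplication by $S$, and $d'(\gamma^{-1})J\tau_{w'}J$ is right multiplication
by $(S')^*$. Hence both compositions of $\tau_w$ and $J\tau_{w'}J$ send
$h\in H_0$ to $d(t)^{-1}d'(\gamma^{-1})^{-1}Sh(S')^*$. They are semilinear for
the same automorphism of $\K$, so they are equal.
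\end{proof}

The formula in the proof shows that $\tau_wJ\tau_{w'}J$ is the operator
$\tau(w,w')$ of \cite[Thm. 3.6]{vM}; our $J$ is called $\tau(\iota)$ there. We
obtain an action $\tau_{(\lambda,\mu)}=\tau_{\tr(\lambda)}J\tau_{\tr(\mu)}J$ of
$P^\vee\times P^\vee$, of the form
\[
(\tau_{(\lambda,\mu)}f)(t,\gamma)=
C_{(\lambda,\mu)}(t,\gamma)f(q^{-\lambda}t,q^\mu\gamma).
\]

\begin{defi}
BqKZ is the system $\tau_{(\lambda,\mu)}f=f$ ($\lambda,\mu\in P^\vee$) for
$f\in H_0^\K$.
\end{defi}

\subsection{The gauged equations}
Define $\delta\in T$ by
$\delta^\lambda=\prod_{\alpha\in R_+}k_\alpha^{\langle\lambda,\alpha\rangle}$, so
that $w_0\delta=\delta^{-1}$. Put
\[
G(t,\gamma)=\frac{\theta(t\,w_0(\gamma)^{-1})}
{\theta(\delta t)\,\theta(\delta^{-1}w_0(\gamma)^{-1})},\qquad
\theta(t)=\sum_{\nu\in P^\vee}q^{\langle\nu,\nu\rangle/2}t^\nu.
\]
The function $\theta$ is $W_0$-invariant and satisfies
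$\theta(q^{-\lambda}t)=q^{-\langle\lambda,\lambda\rangle/2}t^\lambda\theta(t)$.
Therefore
\begin{equation}\label{G}
G(\gamma^{-1},t^{-1})=G(t,\gamma),\qquad
G(q^{-\lambda}t,\gamma)=\delta^{-\lambda}\gamma^{-w_0\lambda}G(t,\gamma).
\end{equation}
It follows that $G\Psi$ solves BqKZ if and only if $\Psi$ solves the gauged
equations
\begin{equation}\label{gauged}
\delta^{-\lambda-\mu}q^{-\langle\mu,w_0\lambda\rangle}
t^{w_0\mu}\gamma^{-w_0\lambda}\,C_{(\lambda,\mu)}(t,\gamma)
\Psi(q^{-\lambda}t,q^\mu\gamma)=\Psi(t,\gamma)
\end{equation}
for all $\lambda,\mu\in P^\vee$.

\section{The connection matrices}\label{secConn}

We now absorb the denominators of \eqref{values} into the gauge. The aim is to
show that the matrices of strictly dominant shifts then become polynomials in
$x_i=t^{-\alpha_i^\vee}$ and $y_i=\gamma^{\alpha_i^\vee}$.

\subsection{Clearing denominators}
Put
\[
\Delta(\gamma)=\prod_{\alpha\in R_+}
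(q_\alpha k_\alpha^2\gamma^{\alpha^\vee};q_\alpha)_\infty,\qquad
g(t,\gamma)=\frac{G(t,\gamma)}{\Delta(t^{-1})\Delta(\gamma)},
\]
and consider the commuting operators
$\nabla_{(\lambda,\mu)}=g^{-1}\tau_{(\lambda,\mu)}g$. A function $\Psi$ solves
\eqref{gauged} if and only if $\Delta(t^{-1})\Delta(\gamma)\Psi$ is fixed by all
of them. Define matrices $A_\lambda$ and $B_\mu$ by
\[
\begin{split}
(\nabla_{(\lambda,0)}f)(t,\gamma)&=A_\lambda(t,\gamma)f(q^{-\lambda}t,\gamma),\\
(\nabla_{(0,\mu)}f)(t,\gamma)&=B_\mu(t,\gamma)f(t,q^\mu\gamma).
\end{split}
\]
Computing the matrix of $\nabla_{(\lambda,\mu)}$ in two ways gives
\begin{equation}\label{compatible}
M_{(\lambda,\mu)}:=A_\lambda(t,\gamma)B_\mu(q^{-\lambda}t,\gamma)
=B_\mu(t,\gamma)A_\lambda(t,q^\mu\gamma).
\end{equation}
Since multiplication by $g$ commutes with $J$, we also have
\begin{equation}\label{symmetry}
J\nabla_{(\lambda,\mu)}J=\nabla_{(\mu,\lambda)},\qquad
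B_\mu(t,\gamma)=C_\iota A_\mu(\gamma^{-1},t^{-1})C_\iota.
\end{equation}

\begin{lem}\label{easy}
Let $\lambda,\mu\in P_+^\vee$.\\
{\bf(i)} $A_\lambda$ is a polynomial in $x$ whose coefficients are Laurent
polynomials in $\gamma$. Its value $A_\lambda^0(\gamma)$ at $x=0$ fixes $T_{w_0}$
and has the eigenvalues $\gamma^{u\lambda-w_0\lambda}$ ($u\in W_0$).\\
{\bf(ii)} $B_\mu$ is a polynomial in $y$ whose coefficients are Laurent
polynomials in $t$. Its value $B_\mu^0(t)$ at $y=0$ fixes $T_{w_0}$ and has the
eigenvalues $t^{w_0\mu-u\mu}$ ($u\in W_0$).
\end{lem}
\begin{proof}
By \eqref{symmetry} and $C_\iota T_{w_0}=T_{w_0}$, it suffices to prove (i). Take
a reduced expression $\tr(\lambda)=s_{i_1}\cdots s_{i_r}\omega$ and put
$\zeta_j=t^{b_j^\vee}$. By \eqref{inversions} the $\zeta_j$ are the monomials
$q_\alpha^mt^{-\alpha^\vee}$ with $\alpha\in R_+$ and
$1\leq m\leq\langle\lambda,\alpha\rangle$. Hence
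\[
\prod_{j=1}^r\frac{k_{i_j}}{1-k_{i_j}^2\zeta_j}
=\delta^\lambda\,\frac{\Delta(q^\lambda t^{-1})}{\Delta(t^{-1})},
\]
and \eqref{values} and \eqref{G} yield
\begin{equation}\label{product}
A_\lambda=\gamma^{-w_0\lambda}\eta(h_\lambda),\qquad
h_\lambda=(T_{i_1}^{-1}-\zeta_1T_{i_1})\cdots
(T_{i_r}^{-1}-\zeta_rT_{i_r})\,\omega.
\end{equation}
This proves the first assertion.

At $x=0$ all $\zeta_j$ vanish and $h_\lambda$ becomes $T_{\tr(-\lambda)}^{-1}$.
By \eqref{length} and $\ell(w)=\ell(w^{-1})$, the lengths add on both sides of
$\tr(-\lambda)w_0=w_0\tr(-w_0\lambda)$. Thus
$T_{\tr(-\lambda)}T_{w_0}=T_{w_0}Y^{-w_0\lambda}$, and
\[
A_\lambda^0(\gamma)=\gamma^{-w_0\lambda}\,
\eta\bigl(T_{w_0}Y^{w_0\lambda}T_{w_0}^{-1}\bigr)(\gamma).
\]
This matrix fixes $T_{w_0}$. Finally, \eqref{bernstein} and induction on $\ell(u)$
show that $\eta(Y^\nu)T_u$ equals $\gamma^{u^{-1}\nu}T_u$ plus a combination of
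$T_{u'}$ with $\ell(u')<\ell(u)$. Taking $\nu=w_0\lambda$ gives the eigenvalues.
\end{proof}

\subsection{Polynomiality}
The next proposition is the key step. It uses nothing about the matrices except
Lemma \ref{easy} and the compatibility \eqref{compatible}.

\begin{prop}\label{key}
For $\lambda\in P^\vee_{++}$ the matrix $A_\lambda$ is a polynomial in $(x,y)$,
and its value at $y=0$ has image in the line spanned by $T_{w_0}$.
\end{prop}
\begin{proof}
Write $A_\lambda=\sum_\nu E_\nu(t)\gamma^\nu$, a finite sum with $E_\nu$
polynomial in $x$. Let $\nu$ be minimal among the exponents with $E_\nu\neq0$.
Since $P^\vee_{++}$ is not covered by finitely many hyperplanes, we can choose
$\mu\in P^\vee_{++}$ orthogonal to none of the nonzero vectors among
\[
\nu_u=u^{-1}\lambda-w_0\lambda-\nu,\qquad u\in W_0.
\]
As $B_\mu$ is a polynomial in $y$ and $\nu$ is minimal, the coefficient of
$\gamma^\nu$ in \eqref{compatible} gives
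\begin{equation}\label{intertwine}
E_\nu(t)\,B_\mu^0(q^{-\lambda}t)=q^{\langle\mu,\nu\rangle}B_\mu^0(t)\,E_\nu(t).
\end{equation}

We work over the field $\C(T)$ of rational functions of $t$. By Lemma
\ref{easy}(ii), the matrix $B_\mu^0(q^{-\lambda}t)$ has the distinct eigenvalues
$q^{\langle\mu,u^{-1}\lambda-w_0\lambda\rangle}t^{w_0\mu-u\mu}$ ($u\in W_0$). Let
$\{e_u\}$ be a corresponding basis of eigenvectors. Applying \eqref{intertwine}
to $e_u$, we get
\[
B_\mu^0(t)\,E_\nu e_u=q^{\langle\mu,\nu_u\rangle}\,t^{w_0\mu-u\mu}\,E_\nu e_u.
\]
But each eigenvalue of $B_\mu^0(t)$ is a monomial in $t$ with coefficient $1$. So
$E_\nu e_u\neq0$ forces $\langle\mu,\nu_u\rangle=0$, and hence $\nu_u=0$. That is,
\begin{equation}\label{selection}
E_\nu e_u\neq0\quad\Longrightarrow\quad\nu=u^{-1}\lambda-w_0\lambda.
\end{equation}

Since $E_\nu\neq0$, this shows that $\nu\in Q_+^\vee$. Every exponent of
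$A_\lambda$ lies above a minimal one, so $A_\lambda$ is a polynomial in $(x,y)$.

Its value at $y=0$ is $E_0$. If $E_0\neq0$, then $\nu=0$ is a minimal exponent,
and by \eqref{selection} $E_0$ kills every $e_u$ with $u\neq w_0$. Its image is
then spanned by $E_0e_{w_0}$, which is fixed by $B_\mu^0(t)$. The eigenvalue $1$
of $B_\mu^0(t)$ is simple, with eigenvector $T_{w_0}$, which completes the proof.
\end{proof}

\begin{cor}\label{projection}
For $\lambda,\mu\in P^\vee_{++}$ the matrix $M_{(\lambda,\mu)}$ is a polynomial
in $(x,y)$, and its value at the origin is a projection onto $\C T_{w_0}$.
\end{cor}
\begin{proof}
The matrix $A_\lambda$ has both properties, by Proposition \ref{key} and Lemma
\ref{easy}(i). So does $B_\mu$, by \eqref{symmetry}. A product of two projections
onto the same line is again a projection onto that line.
\end{proof}

\begin{rema}
For type $A_1$ and $\lambda$ the fundamental coweight, \eqref{product} gives, in
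the basis $(1,T_1)$ and with $\kappa=k_1^{-1}-k_1$,
\[
A_\lambda=\begin{pmatrix}y(1-qx)&\kappa qxy\\ \kappa&1-qx\end{pmatrix}.
\]
Interchanging $x$ and $y$ gives $B_\lambda$. In this case \eqref{compatible} and
Proposition \ref{key} are easily checked by hand.
\end{rema}

\section{Solutions of BqKZ}\label{secSol}

In this section we prove the main theorem and then read off the properties of
the solution. The map $(t,\gamma)\mapsto z=(x,y)$ sends $T\times T$ onto
$(\C^\times)^{2N}$, and we use it to regard functions of $z$ as functions on
$T\times T$.

\subsection{The basic asymptotically free solution}\label{subsecMain}
Fix $\rho\in P^\vee_{++}$, and put $\nabla=\nabla_{(\rho,\rho)}$ and
$M=M_{(\rho,\rho)}$. Let $L$ be the linear map of $\C^{2N}$ that multiplies $x_i$
and $y_i$ by $q_{\alpha_i}^{\langle\rho,\alpha_i\rangle}$. Then $|Lz|\leq q|z|$,
and for functions of $z$ we have
\[
(\nabla^nf)(z)=M_n(z)f(L^nz),\qquad M_n(z)=M(z)M(Lz)\cdots M(L^{n-1}z).
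\]

\begin{lem}\label{limit}
The polynomials $M_n(z)T_{w_0}$ converge, locally uniformly on $\C^{2N}$, to an
entire function $F$ with $F(0)=T_{w_0}$. If $f$ is analytic on a polydisc
$|z|<\epsilon$ and $f(0)=T_{w_0}$, then $\nabla^nf\to F$ pointwise on that
polydisc.
\end{lem}
\begin{proof}
By Corollary \ref{projection}, $\Pi=M(0)$ is a projection fixing $T_{w_0}$. Give
$H_0$ a Hermitian norm for which $\Pi$ is an orthogonal projection, so that
$\|\Pi\|=1$. On any bounded set of $z$ we have $\|M(L^nz)-\Pi\|\leq Cq^n$ for
some constant $C$ and all $n\geq0$. Hence
$\|M_n(z)\|\leq\prod_{j\geq0}(1+Cq^j)<\infty$, and
\[
M_{n+1}(z)T_{w_0}-M_n(z)T_{w_0}=M_n(z)\bigl(M(L^nz)-\Pi\bigr)T_{w_0}=O(q^n)
\]
uniformly on that set. Together with $M_n(0)T_{w_0}=T_{w_0}$, this proves the
first assertion. The second holds because $M_n(z)$ is bounded and
$f(L^nz)\to T_{w_0}$.
\end{proof}

Let $U_\epsilon=\{(t,\gamma)\in T\times T\mid|z|<\epsilon\}$. This is the domain
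denoted by $B_\epsilon^{-1}\times B_\epsilon$ in \cite{vM}.

\begin{thm}[{van Meer \cite[Thm. 5.4]{vM}}]\label{main}
The gauged equations \eqref{gauged} have exactly one solution $\Psi\in H_0^\K$
which, for some $\epsilon>0$, has an expansion
\begin{equation}\label{series}
\Psi(t,\gamma)=\sum_{\alpha,\beta\in Q_+^\vee}
K_{\alpha,\beta}\,t^{-\alpha}\gamma^\beta,\qquad
K_{\alpha,\beta}\in H_0,\quad K_{0,0}=T_{w_0},
\end{equation}
converging normally on compact subsets of $U_\epsilon$. It is given by
\begin{equation}\label{formula}
\Psi(t,\gamma)=\frac{F(z)}{\Delta(t^{-1})\Delta(\gamma)}.
\end{equation}
\end{thm}
\begin{proof}
Let $\lambda,\mu\in P^\vee_{++}$. By Corollary \ref{projection},
$\nabla_{(\lambda,\mu)}T_{w_0}$ is a polynomial in $z$ with constant term
$T_{w_0}$. So Lemma \ref{limit} gives
\[
\nabla_{(\lambda,\mu)}F=\lim_{n\to\infty}\nabla_{(\lambda,\mu)}\nabla^nT_{w_0}
=\lim_{n\to\infty}\nabla^n\bigl(\nabla_{(\lambda,\mu)}T_{w_0}\bigr)=F.
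\]
Such pairs $(\lambda,\mu)$ generate the group $P^\vee\times P^\vee$. Hence $F$ is
fixed by all $\nabla_{(\lambda,\mu)}$, and \eqref{formula} solves \eqref{gauged}.
The denominator of \eqref{formula} is an entire function of $z$ with value $1$ at
the origin. Thus $\Psi$ is analytic on a polydisc $|z|<\epsilon$, and its Taylor
series is an expansion \eqref{series}.

Let $\Psi'$ be any solution with an expansion \eqref{series}. This power series
converges absolutely at a point $z$ with nonzero coordinates. So
$f=\Delta(t^{-1})\Delta(\gamma)\Psi'$ extends to an analytic function of $z$ near
$0$, with $f(0)=T_{w_0}$. There $f=\nabla^nf\to F$ by Lemma \ref{limit}. Hence
$\Psi'=\Psi$ on a nonempty open subset of the connected manifold $T\times T$, and
therefore everywhere.
\end{proof}

The function $\Phi=G\Psi$ is the basic asymptotically free solution of BqKZ.

\subsection{Duality and singularities}
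The zero set of $\Delta$ is
\[
\mathcal{S}_+=\{\gamma\in T\mid\gamma^{\alpha^\vee}=k_\alpha^{-2}q_\alpha^{-m}
\text{ for some }\alpha\in R_+\text{ and some integer }m\geq1\}.
\]
We recover \cite[Thm. 5.6, Prop. 5.7]{vM}.

\begin{cor}\label{duality}
{\bf(i)} $JF=F$ and $J\Phi=\Phi$.\\
{\bf(ii)} $\Psi$ is analytic on
$(T\setminus\mathcal{S}_+^{-1})\times(T\setminus\mathcal{S}_+)$.
\end{cor}
\begin{proof}
The involution $J$ fixes $T_{w_0}$ and commutes with $\nabla$ by
\eqref{symmetry}. So it fixes $F=\lim\nabla^nT_{w_0}$, and also $\Phi=gF$. Part
(ii) follows from \eqref{formula}, since $F$ is entire.
\end{proof}

\subsection{The leading term}
We finish by computing $\Psi$ at $x=0$, which recovers
\cite[Cor. 5.9(ii), Thm. 7.2]{vM}.

\begin{prop}
We have
\[
\Psi|_{x=0}=\prod_{\alpha\in R_+}
\frac{(q_\alpha\gamma^{\alpha^\vee};q_\alpha)_\infty}
{(q_\alpha k_\alpha^2\gamma^{\alpha^\vee};q_\alpha)_\infty}\;T_{w_0}.
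\]
\end{prop}
\begin{proof}
By \eqref{formula} and Corollary \ref{duality}(i), we have to show that
\begin{equation}\label{Fzero}
F|_{y=0}=\prod_{\alpha\in R_+}
(q_\alpha t^{-\alpha^\vee};q_\alpha)_\infty\,T_{w_0}.
\end{equation}
Put $\lambda=n\rho$ with $n\geq1$. Since $B_\lambda^0$ fixes $T_{w_0}$, the
functions $\nabla^nT_{w_0}=M_{(\lambda,\lambda)}T_{w_0}$ and $A_\lambda T_{w_0}$
agree at $y=0$. By Proposition \ref{key} their common value is $p_n(x)T_{w_0}$
for a scalar polynomial $p_n$. By \eqref{product}, $p_n$ is the coefficient of
the basis element $T_{w_0}Y^{w_0\lambda}$ in $h_\lambda T_{w_0}$.

For $w=u\,\tr(\nu)$ with $u\in W_0$, write $[w]=T_uY^\nu$. We have the familiar
rules (cf.\ \cite[\S3.3]{M})
\[
T_i^{\pm1}[w]\in[s_iw]+\C[w]\quad(0\leq i\leq N),\qquad
\omega[w]=[\omega w]\quad(\omega\in\Omega).
\]
Indeed, for $\nu$ deep in the dominant chamber, \eqref{length} identifies $[w]$,
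$[s_iw]$ and $[\omega w]$ with $T_w$, $T_{s_iw}$ and $T_{\omega w}$, so the rules
follow from the relations of $H$. The general case follows from
$[w\,\tr(\mu)]=[w]Y^\mu$.

Consequently $h_\lambda[w_0]$ equals $\prod_j(1-\zeta_j)\,[\tr(\lambda)w_0]$ plus
a combination of $[w'w_0]$ with $\ell(w')<\ell(\tr(\lambda))$. As
$[\tr(\lambda)w_0]=T_{w_0}Y^{w_0\lambda}$, we find
\[
p_n=\prod_{j=1}^r(1-\zeta_j)=\prod_{\alpha\in R_+}
\prod_{m=1}^{n\langle\rho,\alpha\rangle}(1-q_\alpha^mt^{-\alpha^\vee}).
\]
Letting $n\to\infty$ gives \eqref{Fzero}.
\end{proof}

\end{document}
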